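\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1}. }{\hfill$\diamond$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bE}{\bar{E}}
\newcommand{\dB}{d^\dagger\hat{B}}

\begin{document}

\title{SPDEs with Polynomial Growth Coefficients and a Direct Truncation Method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Zhang and Zhao that a backward doubly stochastic differential equation (BDSDE) with a monotone drift of polynomial growth has a unique $L^{2p}_\rho\times L^2_\rho$ valued solution, which represents the unique weak solution of the associated SPDE. The solution with truncated drift satisfies the original equation up to a small residual, so by monotonicity the approximations form a Cauchy sequence. The link between the BDSDE and the SPDE is checked on explicit product solutions and extended by linearity. The proof treats infinite dimensional noise directly and uses no weak convergence, compactness, Malliavin calculus or stochastic flows. As an application we construct stationary solutions, under an integrability condition which we show cannot be dropped.
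\end{abstract}

\section{Introduction}

The subject of this paper is the SPDE on $\R^d$
\begin{equation}\label{fwd}
dv(t,x)=[\sL v(t,x)+f(x,v(t,x))]dt+g(x,v(t,x))dB_t,
\qquad
\sL=\frac12\sum_{i,j}a_{ij}\partial_{i}\partial_j+\sum_ib_i\partial_i .
\end{equation}
The noise $B$ is a $Q$-Wiener process in a separable Hilbert space. In the unknown, $g$ is Lipschitz, while $f$ is monotone and grows like a polynomial of degree $p$. A typical drift is $v-v^3$.

Pardoux and Peng \cite{PP} introduced BDSDEs to represent classical solutions of such equations. For Lipschitz coefficients, weak solutions were treated by Bally and Matoussi \cite{BM} and by Zhang and Zhao \cite{ZZ07}. The polynomial case is the main theorem of Zhang and Zhao \cite{ZZ}: the BDSDE and the SPDE are uniquely solvable, and their solutions correspond (Theorems 3.2, 4.11, 5.2 and 5.3 there; we use the numbering of the arXiv version). Their proof truncates the drift and extracts a weak limit. To identify the limit, they estimate Malliavin derivatives and apply the compactness criterion of Bally and Saussereau \cite{BS}. A second approximation then gives infinite dimensional noise. The same method is used in \cite{ZZ15}.

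Monotone BDSDEs have since been solved in other ways. Qiu and Tang \cite{QT} combine weak convergence with the monotone operator method. The work closest to ours is that of Matoussi, Piozin and Popier \cite{MPP}. They freeze $g$, subtract the backward integral and solve the resulting BSDE by the scheme of Briand and Carmona \cite{BC}. They then recover adaptedness by a tail $\sigma$-field argument, remove the restrictions on the data, and reach the SPDE by extending \cite{BM}. Gao, Hu and Wen \cite{GHW} treat general growth through an auxiliary linear BDSDE, a truncation of its solution, Yosida approximation and a final fixed point. These papers allow coefficients depending on $Z$, which neither \cite{ZZ} nor we consider. Our contribution is a simpler proof, which rests on two observations.

First, let $u_n$ be the solution with the drift truncated at $|y|=n$. It solves the \emph{original} equation up to a residual $R_n$ with
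\[
|R_n|^2\le C|u_n|^{2p}1_{\{|u_n|>n\}}\le Cn^{2p-m}|u_n|^m .
\]
A uniform moment bound of any order $m>2p$ makes $R_n$ small, and monotonicity then shows that $(u_n)$ is a Cauchy sequence. Second, the product of a backward It\^o process and a solution of Kolmogorov's equation solves both a linear SPDE and its BDSDE, by the product rule. The data of these products span a dense subspace, so this gives the whole linear theory, including the representation. In particular we quote no existence theorem for BSDEs, BDSDEs or SPDEs.

Several ingredients are borrowed. A truncation and a uniform moment bound already appear in \cite{ZZ}. Controlling a truncation error by higher moments is familiar in numerical analysis; see Higham, Mao and Stuart \cite{HMS}, Imkeller and dos Reis \cite{IR}, and Lionnet, dos Reis and Szpruch \cite{LRS}. Solving linear SPDEs by a semigroup and approximation of the data is in the spirit of Denis and Stoica \cite{DS}. The equivalence of norms is due to Barles and Lesigne \cite{BL} and, with weights, to \cite{BM}; we include a short analytic proof. The passage to stationary solutions follows the plan of \cite{ZZ07,ZZ}.

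\section{Preliminaries and definitions}

Let $\hat B=\sum_j\sqrt{\lambda_j}\hat\beta_je_j$ be a $Q$-Wiener process, and let $W$ be an independent Brownian motion in $\R^d$. We identify a Hilbert--Schmidt integrand $G$ with the sequence $G_j=G\sqrt{\lambda_j}e_j$ in $\ell^2$, so that the backward It\^o integral is $\int G\,\dB=\sum_j\int G_j\,d^\dagger\hat\beta_j$. Finite dimensional noise is a special case.

Throughout, $b$ and $\sigma$ are $C^2$ with bounded first and second derivatives, $\sigma$ is bounded, and $a=\sigma\sigma^*$ is uniformly elliptic. Let $X^{t,x}$ solve $dX=b(X)ds+\sigma(X)dW$ with $X_t=x$. We study the time reversed form of (\ref{fwd}),
\begin{equation}\label{spde}
u(t,x)=h(x)+\int_t^T[\sL u(s,x)+f(s,x,u(s,x))]ds-\int_t^Tg(s,x,u(s,x))\dB_s,
\end{equation}
together with the BDSDE
\begin{equation}\label{bdsde}
\begin{split}
Y^{t,x}_s={}&h(X^{t,x}_T)+\int_s^Tf(r,X^{t,x}_r,Y^{t,x}_r)dr\\
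&-\int_s^Tg(r,X^{t,x}_r,Y^{t,x}_r)\dB_r-\int_s^T\langle Z^{t,x}_r,dW_r\rangle,\qquad t\le s\le T.
\end{split}
\end{equation}
We often drop the superscripts, and we write $f(u)$ for the field $f(s,x,u(s,x))$.

Let $\rho(x)=(1+|x|)^q$ with $q>d$, and $L^k_\rho=L^k(\rho^{-1}dx)$. The smooth probability density $w(x)=c(1+|x|^2)^{-q/2}$ is comparable to $\rho^{-1}$, so we give $L^k_\rho$ the norm $\|\cdot\|_k$ of $L^k(w\,dx)$. We regard $x$ as a random variable, and write $\bE$ for the expectation under $\bar P=P\otimes w\,dx$. Then (\ref{bdsde}) is a single scalar equation on $\Omega\times\R^d$.

Let $\sG_s$ be the completed $\sigma$-field generated by the increments of $\hat B$ after time $s$. A jointly measurable \emph{field} $F(s,x)$ is adapted if $F(s,\cdot)$ is $\sG_s$ measurable. A jointly measurable \emph{process} $Y_s(x)$ on $[t,T]$ is adapted if $Y_s$ is measurable for $\sG_s\vee\sigma(W_r-W_t:t\le r\le s)$. We use three spaces, with values in $\R$, $\R^d$ or $\ell^2$:
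\begin{itemize}
\item $\LL^k$ consists of the adapted fields with $E\int_0^T\|F(s)\|_k^kds<\infty$;
\item $\mathcal M_t$ consists of the adapted processes with $\bE\int_t^T|Z_s|^2ds<\infty$;
\item $\mathcal S^k_t$ consists of the adapted, $\bar P$-a.e.\ continuous processes with $\bE\sup_{t\le s\le T}|Y_s|^k<\infty$.
\end{itemize}
In the notation of \cite{ZZ}, $\mathcal M_t=M^{2,0}([t,T];L^2_\rho)$. By dominated convergence, $\mathcal S^k_t$ is contained in $S^{k,0}([t,T];L^k_\rho)$, the space of adapted continuous $L^k_\rho$ valued processes with $E\sup_s\|Y_s\|_k^k<\infty$.

\begin{defi}
A solution of BDSDE (\ref{bdsde}) is a pair $(Y,Z)\in S^{2p,0}([t,T];L^{2p}_\rho)\times\mathcal M_t$ for which the equation holds $\bar P$-a.e.\ for each $s$.
\end{defi}

Write $(\cdot,\cdot)$ for the pairing in $L^2(dx)$, and $\sL^*\varphi=\frac12\sum\partial_i\partial_j(a_{ij}\varphi)-{\rm div}(b\varphi)$.

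\begin{defi}
A weak solution of SPDE (\ref{spde}) is an adapted field $u$ such that $\int_0^T(\|u\|_{2p}^{2p}+\|\sigma^*\nabla u\|_2^2)ds<\infty$ a.s.\ and, with $F=f(u)$ and $G=g(u)$,
\begin{equation}\label{weak}
(u(t),\varphi)=(h,\varphi)+\int_t^T[(u(s),\sL^*\varphi)+(F(s),\varphi)]ds-\int_t^T(G(s),\varphi)\dB_s\quad\text{a.s.}
\end{equation}
for each $t\in[0,T]$ and $\varphi\in C_c^\infty(\R^d)$.
\end{defi}
One integration by parts turns (\ref{weak}) into the usual variational form.

Besides basic It\^o calculus, we quote three standard facts.

\medskip\noindent
(a) \emph{Kolmogorov's equation} \cite[Chapter 5]{Fr}. For $\phi\in C_c^\infty$, the function $P_r\phi(x)=E\phi(X^{0,x}_r)$ is $C^{1,2}$ and satisfies $\partial_rP_r\phi=\sL P_r\phi$. Its gradient is bounded on bounded time intervals.

\medskip\noindent
(b) \emph{The chain rule} \cite[Section 5.9.2]{Ev}. Let $D$ be a ball, $z\in L^2(\tau,T;H^1_0(D))$ and $z'\in L^2(\tau,T;H^{-1}(D))$. Then $z$ has a version continuous in $L^2(D)$, and $(z,z)$ is absolutely continuous with derivative $2\langle z',z\rangle$.

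\medskip\noindent
(c) \emph{It\^o's formula} \cite[Lemma 1.3]{PP}. We say that $(Y,Z)\in\mathcal S^2_t\times\mathcal M_t$ \emph{has coefficients} $F,G\in\mathcal M_t$ if
\[
Y_s=Y_T+\int_s^TF_rdr-\int_s^TG_r\dB_r-\int_s^T\langle Z_r,dW_r\rangle,\qquad t\le s\le T .
\]
In that case, for $\Phi\in C^2(\R)$ with $\Phi''$ bounded,
\begin{equation}\label{ito}
\begin{split}
\Phi(Y_s)+\frac12\int_s^T\Phi''(Y)|Z|^2dr={}&\Phi(Y_T)+\int_s^T\Big[\Phi'(Y)F+\frac12\Phi''(Y)|G|^2\Big]dr\\
&-\int_s^T\Phi'(Y)G\,\dB-\int_s^T\Phi'(Y)\langle Z,dW\rangle .
\end{split}
\end{equation}
The cited lemma, applied with $x$ and the noise after time $T$ held fixed, covers finitely many $\hat\beta_j$. For the general case, condition the equation on $(x,W,\hat\beta_1,\dots,\hat\beta_N)$. This gives an equation of the same form with $N$ noises. By martingale convergence its terminal value and integrands converge in $L^2$, so its solution converges to $Y$ in $\mathcal S^2_t$, and (\ref{ito}) passes to the limit.

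\medskip
The next two lemmas come from one property of the weight. Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$, and put $w_R(x)=w(x)\chi(x/R)^2$. Uniformly in $R\ge1$, we have $(1+|x|)|\nabla w_R|+|D^2w_R|\le Cw$. Hence there is a constant $\kappa$ such that
\begin{equation}\label{weight}
|\sL^*w_R|\le\kappa w\qquad\text{for all }R\ge1 .
\end{equation}

\begin{lem}[equivalence of norms]\label{norm}
For every Borel function $\phi\ge0$ and all $s\ge t$,
\[
e^{-\kappa(s-t)}\int\phi w\,dx\le\bE\phi(X^{t,x}_s)\le e^{\kappa(s-t)}\int\phi w\,dx .
\]
\end{lem}
\begin{pf}
By regularity of finite Borel measures we may take $\phi\in C_c^\infty$. Let $I(r)=(P_r\phi,w)$. For $r'<r$, fact (a) and (\ref{weight}) give
\[
|(P_r\phi-P_{r'}\phi,w_R)|=\Big|\int_{r'}^r(P_s\phi,\sL^*w_R)ds\Big|\le\kappa\int_{r'}^rI(s)ds .
\]
Letting $R\to\infty$, we see that $I$ is Lipschitz with $|I'|\le\kappa I$. Integrating gives both bounds.
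\end{pf}

Since $W$ and $\hat B$ are independent, the lemma also applies, conditionally on $\hat B$, when $\phi$ depends on $\hat B$. For example, let $u$ be an adapted field with continuous paths in $L^2_\rho$, and let $Y\in\mathcal S^2_0$ be a version of $u(s,X^{0,x}_s)$. Then a.s.\ $\|u(s)\|_k^k\le e^{\kappa T}\bE[\sup_r|Y_r|^k\mid\hat B]$ for rational $s$, and hence for all $s$ by Fatou's lemma. Thus
\begin{equation}\label{sup}
E\sup_{s\le T}\|u(s)\|_k^k\le e^{\kappa T}\bE\sup_{s\le T}|Y_s|^k,\qquad k\ge2 .
\end{equation}

\begin{lem}\label{pde}
Let $z$ be deterministic with $\int_\tau^T(\|z\|_2^2+\|\sigma^*\nabla z\|_2^2)ds<\infty$. Suppose that, for each $\varphi\in C_c^\infty$, $(z(t),\varphi)=\int_t^T(z(s),\sL^*\varphi)ds$ for a.e.\ $t\in[\tau,T]$. Then $z=0$ a.e.
\end{lem}
\begin{pf}
By ellipticity, fact (b) applies to $\sqrt{w_R}\,z$, whose continuous version vanishes at $T$. Integrating by parts, we get for a.e.\ $t$
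\[
\int z(t)^2w_Rdx=2\int_t^T\langle\sL z,w_Rz\rangle ds
=\int_t^T\!\!\int\big(z^2\sL^*w_R-|\sigma^*\nabla z|^2w_R\big)dxds\le\kappa\int_t^T\|z\|_2^2ds .
\]
Let $R\to\infty$ and use Gronwall's inequality.
\end{pf}

In Section 3 we state the main theorem and solve the linear and the truncated equations. Section 4 removes the truncation and completes the proof. Section 5 contains the application to stationary solutions.

\section{The truncated equations}

Fix $p\ge1$ and $m>2p$. Let $f$ and $g$ be measurable, with values in $\R$ and $\ell^2$, and put $\gamma(s,x)=|f(s,x,0)|+|g(s,x,0)|$. We impose the following conditions, for all $s,x,y,y'$.
\begin{description}
\item[(A.1).] $|f(s,x,y)-f(s,x,y')|\le L(1+|y|+|y'|)^{p-1}|y-y'|$.
\item[(A.2).] $(y-y')(f(s,x,y)-f(s,x,y'))\le\mu|y-y'|^2$ for some $\mu\ge0$.
\item[(A.3).] $|g(s,x,y)-g(s,x,y')|\le L_g|y-y'|$.
\item[(A.4).] $h$ is $\sG_T$ measurable, and $E\|h\|_m^m+\int_0^T\|\gamma(s)\|_m^mds<\infty$.
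\end{description}

\begin{rmk}\rm
Conditions (H.1)--(H.6) of \cite{ZZ}, with either (H.2) or (H.2)$^*$, imply ours with $m=8p$. Indeed, (A.1) follows from their bound on $\partial_yf$, and (A.3) holds with $L_g=L$ or $L_g^2=\sum_jL_j^2$. For (A.4), they assume that $h$ and $f(\cdot,\cdot,0)$ have moments of order $8p$, their $g(s,x,0)$ grows linearly in $x$, and they take $q>d+8p$. So the next theorem contains Theorems 3.2, 4.11, 5.2 and 5.3 of \cite{ZZ}. It needs no regularity of $f$, $g$ or $h$ in $(s,x)$.
\end{rmk}

\begin{thm}\label{main}
Assume (A.1)--(A.4).

(i) For every $t\in[0,T]$, BDSDE (\ref{bdsde}) has exactly one solution. It belongs to $\mathcal S^m_t\times\mathcal M_t$, and hence to $S^{m,0}([t,T];L^m_\rho)\times M^{2,0}([t,T];L^2_\rho)$.

(ii) SPDE (\ref{spde}) has exactly one weak solution $u$. It has a version with continuous paths in $L^{2p}_\rho$, and $E[\sup_s\|u(s)\|_m^m+\int_0^T\|\sigma^*\nabla u\|_2^2ds]<\infty$.

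(iii) For every $t\in[0,T]$,
\begin{equation}\label{rep}
Y^{t,x}_s=u(s,X^{t,x}_s),\qquad Z^{t,x}_s=(\sigma^*\nabla u)(s,X^{t,x}_s)\qquad\bar P\text{-a.e.}
\end{equation}
The first identity holds for every $s\in[t,T]$, and the second for a.e.\ $s$. In particular $u(t,x)=Y^{t,x}_t$.
\end{thm}

When $h$ is deterministic, the proof applies equally with $\sG_s$ generated by the increments of $\hat B$ on $[s,T]$ alone. Every stochastic estimate in the proof comes from the following lemma.

\begin{lem}\label{energy}
Let $(Y,Z)$ have coefficients $F,G$. Suppose that, for a constant $\lambda\ge0$ and a process $A\ge0$,
\[
YF\le\lambda Y^2+|Y|A,\qquad|G|\le\lambda|Y|+A .
\]
Then for every $k\ge2$, with $C$ depending only on $k,\lambda,T$,
\[
\bE\Big[\sup_{t\le s\le T}|Y_s|^k+\int_t^T|Y|^{k-2}|Z|^2dr\Big]\le CD,
\qquad D:=\bE\Big[|Y_T|^k+\int_t^TA^kdr\Big].
\]
\end{lem}
\begin{pf}
Assume $D<\infty$. We use the customary approximation of $|y|^k$, given by $\Phi(0)=\Phi'(0)=0$ and $\Phi''(y)=k(k-1)(|y|\wedge N)^{k-2}$. For $0\le\vartheta\le1$ we have $\vartheta^{k-2}\Phi''(y)\le\Phi''(\vartheta y)\le\Phi''(y)$. Integration gives
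\[
0\le\Phi'(y)/y\le\Phi''(y),\qquad y^2\Phi''(y)\le k(k-1)\Phi(y).
\]
Considering the cases $A\le|Y|$ and $A>|Y|$, we find that $\Phi'(Y)F$ and $\Phi''(Y)|G|^2$ are both at most $C(\Phi(Y)+A^k)$, with $C$ independent of $N$.

Put $H=\int_t^T\Phi''(Y)(|G|^2+|Z|^2)dr$. The stochastic integrals in (\ref{ito}) have quadratic variation at most $k(k-1)H\sup_s\Phi(Y_s)$. Both $H$ and $\sup_s\Phi(Y_s)$ are integrable because $\Phi''$ is bounded, so these integrals have mean zero. Taking expectations in (\ref{ito}) and using Gronwall's inequality, we get $\sup_s\bE\Phi(Y_s)+\bE H\le CD$. The Burkholder--Davis--Gundy inequality then yields
\[
\bE\sup_s\Phi(Y_s)\le CD+C\big(D\,\bE\sup_s\Phi(Y_s)\big)^{1/2},
\]
so $\bE\sup_s\Phi(Y_s)\le CD$. Let $N\to\infty$ by monotone convergence.
\end{pf}

We now solve the linear SPDE and the linear BDSDE together. Let $\mathcal D$ be the Hilbert space of data $(h,F,G)$, where $h\in L^2(\Omega,\sG_T;L^2_\rho)$ and $F,G\in\LL^2$ take values in $\R$ and $\ell^2$.

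\begin{prop}\label{linear}
There is a linear map $\Gamma$ on $\mathcal D$ such that $u=\Gamma(h,F,G)$ has the following properties.

(i) The field $u$ is adapted, has continuous paths in $L^2_\rho$, satisfies (\ref{weak}), and
\begin{equation}\label{ubound}
E\Big[\sup_{s\le T}\|u(s)\|_2^2+\int_0^T\|\sigma^*\nabla u\|_2^2ds\Big]\le C\|(h,F,G)\|_{\mathcal D}^2 .
\end{equation}

(ii) For every $t$, the pair defined by (\ref{rep}) has a version in $\mathcal S^2_t\times\mathcal M_t$ with terminal value $h(X_T)$ and coefficients $F(r,X_r),G(r,X_r)$. With $C$ independent of $t$,
\begin{equation}\label{ybound}
\bE\Big[\sup_{t\le s\le T}|Y_s|^2+\int_t^T|Z|^2ds\Big]\le CE\Big[\|h\|_2^2+\int_t^T(\|F\|_2^2+\|G\|_2^2)ds\Big].
\end{equation}
\end{prop}
\begin{pf}
\emph{Step 1: product solutions.} Take $0\le\tau'<\tau\le T$, $\phi\in C_c^\infty$ and a bounded $\sG_\tau$ measurable variable $\zeta$. Put
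\[
\alpha_s=\zeta1_{(\tau',\tau]}(s),\qquad V(s,x)=P_{\tau-s}\phi(x)\ \text{ for }s\le\tau,\qquad V(s,x)=0\ \text{ for }s>\tau .
\]
With $\delta_j$ the $j$th unit vector of $\ell^2$, consider three kinds of data, each with a scalar process $\xi$:
\[
\begin{array}{ll}
(h,F,G)=(\zeta\phi,0,0)\ \text{ with }\tau=T,\qquad&\xi_s=\zeta;\\[3pt]
(h,F,G)=(0,\alpha V,0),&\xi_s=\int_s^T\alpha_rdr;\\[3pt]
(h,F,G)=(0,0,\alpha V\delta_j),&\xi_s=-\int_s^T\alpha_rd^\dagger\hat\beta_j(r).
\end{array}
\]
In each case set $u(s,x)=\xi_sV(s,x)$. In the last two cases $\xi$ vanishes on $[\tau,T]$, so only $s\le\tau$ needs checking. There $\partial_sV=-\sL V$, and the product rule gives (\ref{weak}). The ordinary It\^o formula gives
\[
V(s,X_s)=\phi(X_\tau)-\int_s^\tau\langle(\sigma^*\nabla V)(r,X_r),dW_r\rangle .
\]
Multiply by $\xi_s$, using the polarized form of (\ref{ito}) with $\Phi(y)=y^2$. There is no correction term, because $\xi$ has no $dW$ part and $V(s,X_s)$ has no $\dB$ part. The result is the BDSDE asserted in (ii).

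\emph{Step 2: estimates.} Both equations persist for finite linear combinations of these products. For such a combination, apply Lemma \ref{energy} with $k=2$ and $A_r=(|F|+|G|)(r,X_r)$. Together with Lemma \ref{norm}, this gives (\ref{ybound}). Taking $t=0$ and using (\ref{sup}) and Lemma \ref{norm}, we get (\ref{ubound}). In particular the combination is determined by its data, so $\Gamma$ is well defined and bounded on their span.

\emph{Step 3: density.} We have $\|P_r\phi-\phi\|_2\to0$ as $r\to0$. Cutting $(\tau',\tau]$ into short intervals therefore shows that the closed span contains $(0,\alpha\phi,0)$ and $(0,0,\alpha\phi\delta_j)$. Since adapted step fields are dense in $\LL^2$, the closed span is $\mathcal D$. Extend $\Gamma$ by continuity. The two equations pass to the limit by (\ref{ubound}) and (\ref{ybound}), and the identities (\ref{rep}) do so by Lemma \ref{norm}.
\end{pf}

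For $n\ge1$ define the truncated drift
\[
f_n(s,x,y)=f\big(s,x,(-n)\vee(y\wedge n)\big).
\]
By (A.1) it is Lipschitz in $y$. The truncation of $y$ equals $\vartheta y$ for some $\vartheta\in(0,1]$, so (A.2) and (A.3) give
\begin{equation}\label{coerc}
yf_n(s,x,y)\le\mu y^2+|y|\gamma(s,x),\qquad|g(s,x,y)|\le L_g|y|+\gamma(s,x).
\end{equation}
The first inequality also holds for $f$.

\begin{lem}\label{trunc}
Under (A.1)--(A.4), for every $n$ there is $u_n\in\LL^2$ with $u_n=\Gamma(h,f_n(u_n),g(u_n))$. The sequence $(u_n)$ is bounded in $\LL^m$.
\end{lem}
\begin{pf}
Let $\Psi u=\Gamma(h,f_n(u),g(u))$. Evaluating (\ref{ybound}) at $s=t$ gives
\[
E\|(\Psi u-\Psi u')(t)\|_2^2\le C_n\int_t^TE\|(u-u')(s)\|_2^2ds .
\]
So $\Psi$ is a contraction of $\LL^2$ for the norm $(\int_0^Te^{2C_nt}E\|u(t)\|_2^2dt)^{1/2}$. Let $u_n$ be its fixed point, and let $(Y^n,Z^n)$ be the pair attached to $u_n$ by Proposition \ref{linear}(ii). By (\ref{coerc}), Lemma \ref{energy} applies with $k=m$, $\lambda=\mu\vee L_g$ and $A_r=\gamma(r,X_r)$. Using Lemma \ref{norm}, we obtain
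\[
E\|u_n(t)\|_m^m\le\bE\sup_{t\le s\le T}|Y^n_s|^m\le C\Big(E\|h\|_m^m+\int_0^T\|\gamma\|_m^mds\Big),
\]
with $C$ independent of $n$ and $t$.
\end{pf}

\section{The strong convergence}

\begin{lem}\label{cauchy}
Under (A.1)--(A.4), there is a constant $C$ such that for all $t\in[0,T]$ and $l\ge n$,
\[
\bE\Big[\sup_{t\le s\le T}|Y^n_s-Y^l_s|^2+\int_t^T|Z^n-Z^l|^2ds\Big]\le Cn^{2p-m}.
\]
\end{lem}
\begin{pf}
The residual $R_n=f_n(u_n)-f(u_n)$ vanishes where $|u_n|\le n$. Elsewhere $|R_n|\le3^{p-1}L|u_n|^p$ by (A.1). So $|R_n|^2\le Cn^{2p-m}|u_n|^m$, and Lemma \ref{trunc} gives
\begin{equation}\label{res}
\|R_n\|_{\LL^2}^2\le Cn^{2p-m}.
\end{equation}
The pair $(Y^n-Y^l,Z^n-Z^l)$ has terminal value $0$ and coefficients
\[
f(r,X_r,Y^n_r)-f(r,X_r,Y^l_r)+(R_n-R_l)(r,X_r),\qquad g(r,X_r,Y^n_r)-g(r,X_r,Y^l_r).
\]
By (A.2) and (A.3), Lemma \ref{energy} applies with $k=2$ and $A_r=|R_n-R_l|(r,X_r)$. Lemma \ref{norm} and (\ref{res}) finish the proof.
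\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
\emph{Step 1: existence and representation.} Taking $s=t$ in Lemma \ref{cauchy} shows that $u_n$ converges in $\LL^2$ to some $u$. The sequence is bounded in $\LL^m$ and $2\le2p<m$, so by interpolation it converges in $\LL^{2p}$. By (A.1) and H\"older's inequality,
\begin{equation}\label{holder}
\|f(u_n)-f(u)\|_{\LL^2}\le L\big\|1+|u_n|+|u|\big\|_{\LL^{2p}}^{p-1}\|u_n-u\|_{\LL^{2p}}\longrightarrow0 .
\end{equation}
With (\ref{res}) and (A.3), this gives $f_n(u_n)\to f(u)$ and $g(u_n)\to g(u)$ in $\LL^2$. Since $\Gamma$ is continuous,
\[
u=\Gamma(h,f(u),g(u)).
\]
By Proposition \ref{linear}, $u$ is a weak solution of (\ref{spde}), and the pair (\ref{rep}) satisfies (\ref{bdsde}). Lemma \ref{energy} with $k=m$ and $A_r=\gamma(r,X_r)$ gives $Y\in\mathcal S^m_t$. Then (\ref{sup}) gives $E\sup_s\|u(s)\|_m^m<\infty$. The paths of $u$ are continuous in $L^2_\rho$ and bounded in $L^m_\rho$, hence continuous in $L^{2p}_\rho$.

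\emph{Step 2: uniqueness for the BDSDE.} For any solution, $f(r,X_r,Y_r)$ and $g(r,X_r,Y_r)$ belong to $\mathcal M_t$. The right side of (\ref{bdsde}) is therefore a version of $Y$ in $\mathcal S^2_t$. Apply Lemma \ref{energy}, with $k=2$ and $A=0$, to the difference of two solutions.

\emph{Step 3: uniqueness for the SPDE.} Let $u,u'$ be weak solutions, and put $F=f(u)-f(u')$ and $G=g(u)-g(u')$. The process $I_t=\int_t^T(\|F\|_2^2+\|G\|_2^2)ds$ is adapted and a.s.\ finite. Let $J_t=1_{\{I_t\le N\}}$, which is the indicator of a random interval $[\tau_N,T]$. Then $JF,JG\in\LL^2$, and we may set $z=\Gamma(0,JF,JG)$.

On $[\tau_N,T]$, the forcing terms and the stochastic integrals in the equations for $z$ and $u-u'$ agree. Using a countable dense family of test functions, we may apply Lemma \ref{pde} to almost every path. It gives $z=u-u'$ on $[\tau_N,T]$. Consequently $zJF\le\mu z^2$ and $|JG|\le L_g|z|$ a.e.\ on the whole of $[0,T]$. Proposition \ref{linear}(ii) and Lemma \ref{energy} with $A=0$ now give $z=0$. Almost surely $\tau_N=0$ for large $N$, so $u=u'$.
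\end{pf}

\begin{rmk}\rm
Letting $l\to\infty$ in Lemma \ref{cauchy} bounds the mean square truncation error by $Cn^{2p-m}$. Under the conditions of \cite{ZZ} this is $Cn^{-6p}$.
\end{rmk}

\section{Infinite horizon BDSDEs and stationary solutions}

In \cite{ZZ} the main theorem is applied to the equation, for $s\ge t$ and a given $K>0$,
\begin{equation}\label{inf}
\begin{split}
e^{-Ks}Y_s={}&\int_s^\infty e^{-Kr}[f(r,X_r,Y_r)+KY_r]dr\\
&-\int_s^\infty e^{-Kr}g(r,X_r,Y_r)\dB_r-\int_s^\infty e^{-Kr}\langle Z_r,dW_r\rangle .
\end{split}
\end{equation}
A solution is an adapted pair, with $Y$ continuous in $L^{2p}_\rho$, such that
\begin{equation}\label{class}
E\sup_{s\ge t}e^{-Ks}\|Y_s\|_{2p}^{2p}+\bE\int_t^\infty e^{-Ks}(|Y_s|^{2p}+|Z_s|^2)ds<\infty .
\end{equation}
We assume (A.1) and (A.3) on $[0,\infty)$, together with the following conditions.
\begin{description}
\item[(A.5).] $(y-y')(f(s,x,y)-f(s,x,y'))\le-\nu|y-y'|^2$, where $2\nu>K+p(2p-1)L_g^2$.
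\item[(A.6).] $\int_0^T\|\gamma\|_m^mds<\infty$ for every $T$, and $\bE\int_0^\infty e^{-Kr}\gamma(r,X^{0,x}_r)^{2p}dr<\infty$.
\end{description}
By Lemma \ref{norm} and the Markov property, the last integral is then finite for every starting time $t\ge0$.

\begin{rmk}\rm
Condition (A.5) is (H.9) of \cite{ZZ}, with $\sum L_j$ read as $\sum L_j^2$, the quantity produced by It\^o's formula. The second half of (A.6) holds if $\gamma$ is bounded. For time independent $\gamma\in L^m_\rho$, it also holds if $K>\kappa$.

This second half is absent from the arXiv version of \cite{ZZ}, but it cannot be dropped. Take $d=1$, $\sigma=1$, $b(x)=\nu x$, $f=-\nu y$ and $g=(x,0,0,\dots)$, with $\nu$ as large as we like. Then $EX^{0,x}_r=xe^{\nu r}$, so a solution of (\ref{inf}) with $t=0$ would satisfy
\[
Y_0=e^{-\nu T}E[Y_T\mid\hat B]-x\hat\beta_1(T)\qquad\text{for all }T .
\]
By (\ref{class}) the first term on the right tends to $0$, whereas the second has no limit. So there is no solution. Likewise, the solution of (\ref{fwd}) started from $0$ is $x\beta_1(t)$, where $\beta_1$ is the first Brownian component of $B$, and its pull-back does not converge. This example does not affect the finite horizon theorems.
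\end{rmk}

For part (ii) below, let $B$ be a canonical two-sided $Q$-Wiener process with shifts $\theta_t$, and take $\hat B_s=B_{-s}$. Denote by $v(t,h,\omega)$ the solution of (\ref{fwd}) with initial value $h$.

\begin{thm}\label{stat}
Assume (A.1), (A.3), (A.5) and (A.6).

(i) For every $t\ge0$, BDSDE (\ref{inf}) has exactly one solution.

(ii) Suppose that $f$ and $g$ do not depend on time. Then $Y^{0,\cdot}_0$ has a version $\Xi$ such that $t\mapsto\Xi(\theta_t\omega)$ is a weak solution of (\ref{fwd}) with a.s.\ continuous paths in $L^{2p}_\rho$. If $h\in L^m_\rho$ and $e^{-KT}\bE|h(X^{0,x}_T)|^{2p}\to0$, then $v(T,h,\theta_{-T}\omega)\to\Xi$ in $L^{2p}(\Omega;L^{2p}_\rho)$ as $T\to\infty$.
\end{thm}
\begin{pf}
Let $(Y,Z)$ have coefficients $F,G$ with $YF\le-\nu Y^2+|Y|A$ and $|G|\le L_g|Y|+A$. For $k\in\{2,2p\}$, condition (A.5) and Young's inequality give $\delta>0$ such that
\[
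K|Y|^k+k|Y|^{k-2}YF+\tfrac12k(k-1)|Y|^{k-2}|G|^2\le-\delta|Y|^k+CA^k .
\]
We claim that, with $C$ independent of $T$,
\begin{equation}\label{disc}
\begin{split}
\bE\Big[\sup_{t\le s\le T}e^{-Ks}|Y_s|^k&+\int_t^Te^{-Kr}(|Y|^k+|Y|^{k-2}|Z|^2)dr\Big]\\
&\le C\bE\Big[e^{-KT}|Y_T|^k+\int_t^Te^{-Kr}A^kdr\Big].
\end{split}
\end{equation}
Indeed, the paths of $Y$ are bounded, so (\ref{ito}) extends to $\Phi(y)=|y|^k$, and we may expand $e^{-Ks}|Y_s|^k$. When the right side of (\ref{disc}) is finite, Lemma \ref{energy} shows that the stochastic integrals have mean zero. Taking expectations bounds the integral on the left. The Burkholder--Davis--Gundy inequality then bounds the supremum, as in that lemma.

(i) Let $u^T$ and $(Y^T,Z^T)$ be given by Theorem \ref{main} with $h=0$, and extend them by zero after $T$. For $T'>T$, the difference of the two pairs satisfies (\ref{disc}) on $[t,T']$, with terminal value $0$ and $A_r=1_{\{r>T\}}\gamma(r,X_r)$. By (A.6), the pairs converge in the norms of (\ref{class}). The estimate used in (\ref{holder}) lets us pass to the limit in the equation on each bounded interval. Multiplying by $e^{-Ks}$ and sending the right endpoint to infinity gives (\ref{inf}).

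For uniqueness, apply (\ref{disc}) with $k=2$ and $A=0$ to the difference of two solutions. By (\ref{class}), the right side tends to $0$ along a sequence $T\to\infty$.

(ii) The coefficients are now autonomous, so the construction can start at any real time. By (\ref{sup}) and Lemma \ref{norm}, on each bounded interval $u^T$ converges in the norm $(E\sup_s\|\cdot\|_{2p}^{2p})^{1/2p}$, and $\sigma^*\nabla u^T$ converges in $\LL^2$. Call the limit $u$. The weak formulation passes to the limit by (\ref{holder}), so $\bar v(t)=u(-t)$ is a continuous weak solution of (\ref{fwd}).

Uniqueness in Theorem \ref{main} gives $u^T(0)\circ\theta_r=u^{T-r}(-r)$. Hence $\bar v(0)\circ\theta_r=\bar v(r)$ a.s.\ for each $r$. Define
\[
\Xi(\omega)=\lim_{n\to\infty}n\int_0^{1/n}\bar v(0,\theta_r\omega)dr
\]
when this limit exists in $L^{2p}_\rho$, and $\Xi(\omega)=0$ otherwise. By Fubini's theorem and path continuity, almost surely $\Xi(\theta_t\omega)=\bar v(t,\omega)$ for all $t$.

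Finally, $v(T,h,\theta_{-T}\omega)$ is the value at time $0$ of the solution of (\ref{spde}) with terminal value $h$. So (\ref{disc}) with $k=2p$ and $A=0$ gives
\[
E\|v(T,h,\theta_{-T}\,\cdot)-u^T(0)\|_{2p}^{2p}\le Ce^{-KT}\bE|h(X^{0,x}_T)|^{2p}\longrightarrow0 .
\]
Since $u^T(0)\to\Xi$, the proof is complete.
\end{pf}

\end{document}
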